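\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\FF{\mathcal{F}}
\newcommand\Sg{\mathfrak{S}}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm{d}}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\sgn{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A secondary term for the chordal cubic fourfold]
{A secondary term in Manin's conjecture for the chordal cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the rational points of height at most $B$ on the chordal cubic
fourfold outside its accumulating thin set, with main terms of order
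$B\log B$, $B$ and $B^{5/6}$ and an error $O(B^{9/11+\eps})$. The third
coefficient is an explicit regularized lattice sum. We exhibit heights for
which it is nonzero, so that the exponent $5/6$ in the strong form of Manin's
conjecture is optimal for them. On the thin set, finding the optimal exponent
is equivalent to Dirichlet's divisor problem.
\end{abstract}

\subjclass[2020]{11D45 (11D25, 11P21, 14G05)}
\maketitle
\tableofcontents

\section{Introduction}

The strong form of Manin's conjecture \cite{FMT} asks for a formula
$BP(\log B)+O(B^{1-\delta})$, with a polynomial $P$ and some $\delta>0$, for
the number of rational points of anticanonical height at most $B$ outside a
thin set. We prove such a formula, and find the term that follows it, for the
\emph{chordal cubic fourfold} $X\subset\PP^5_\QQ$ given by
\[
 x_0x_{12}^2+x_1x_{02}^2+x_2x_{01}^2-x_{01}x_{02}x_{12}-4x_0x_1x_2=0.
\]
Its points are the singular quadratic forms
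$f=\sum_i x_iT_i^2+\sum_{i<j}x_{ij}T_iT_j$ up to scaling. Such a form is a
product of two linear forms. We write $X(\QQ)=X_0\sqcup X_+\sqcup X_-$
according to whether their field of definition is $\QQ$, real quadratic or
imaginary quadratic. The set $X_0$ is the accumulating thin set.

For positive real weights
$\beta=(\beta_0,\beta_1,\beta_2,\beta_{01},\beta_{02},\beta_{12})$, let
\[
 \|f\|=\max_\lambda|x_\lambda|/\beta_\lambda .
\]
Setting $H_\beta=\|f\|^3$ for $f$ with coprime integral coefficients defines an
anticanonical height. We call it $H$ if all weights are $1$. Let
$N(Y,H_\beta,B)$ be the number of points of $Y$ of height at most $B$. Building
on Schmidt \cite[Theorem~4a]{Sch}, Derenthal \cite[Theorems~1.1, 1.2]{Der}
proved
\begin{equation}\label{eq:known}
\begin{aligned}
 N(X_0,H,B)&=c_0B\log B+O(B),\\
 N(X_\pm,H,B)&=c_\pm B\log B+O(B(\log B)^{1/2}),
\end{aligned}
\end{equation}
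and identified $c_++c_-$ with Peyre's constant for the desingularization of
$X$.

We regard vectors in $\RR^3$ as linear forms in $T_0,T_1,T_2$. For $u\ne0$,
put
\[
 J_\pm(u)=\vol\{(a,w)\in\RR_{>0}\times\RR^3:\|w^2\mp au^2\|\le1\}.
\]
This function is homogeneous of degree $-2$. We will see that it is finite and
that the following limit exists:
\begin{equation}\label{eq:Sg}
 \Sg_\pm=\lim_{n\to\infty}\Bigg(\sum_{\substack{u\in\ZZ^3\\0<|u|_\infty\le n}}
 J_\pm(u)-\int_{|u|_\infty\le n+1/2}J_\pm(u)\dd u\Bigg).
\end{equation}

\begin{theorem}\label{thm:main}
For every $\beta$, there are real numbers $c_\pm>0$ and $c_\pm'$ such that, for
all $\eps>0$,
\[
 N(X_\pm,H_\beta,B)=c_\pm B\log B+c_\pm'B+c_\pm''B^{5/6}+O(B^{9/11+\eps})
\]
as $B\to\infty$, where
\[
 c_\pm''=\frac{\zeta(1/2)}{2\,\zeta(2)^2\,\zeta(5/2)}\,\Sg_\pm .
\]
\end{theorem}

For the height $H$, the $c_\pm$ are necessarily those of \eqref{eq:known}.
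Adding the two formulas therefore gives the strong form of the Manin--Peyre
conjecture outside the thin set with $\delta=1/6$. The next result shows that
no larger $\delta$ works for all $\beta$.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[(i)]
\item If $\|f\|$ is the largest absolute value of an entry of the symmetric
matrix of $f$ (that is, $\beta_i=1$ and $\beta_{ij}=2$), then $c_-''>0$.
\item If $\beta=(m^2,1,1,m,m,1)$ with $m$ large, then $c_+''<0$ and $c_-''<0$.
\end{enumerate}
\end{theorem}

We do not prove that $c_\pm''\ne0$ for $H$ itself; this would require a
numerical estimate of \eqref{eq:Sg}. Nor do we claim that $9/11$ is optimal.

On the thin set, there is no term of order $B^{5/6}$. Let $\Delta(t)$ be the
error term in Dirichlet's divisor problem, and let $\vartheta$ be the infimum
of all $\sigma$ with $\Delta(t)\ll t^\sigma$. It satisfies
$1/4\le\vartheta\le131/416$ by \cite{Har,Hux}.

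\begin{theorem}\label{thm:thin}
There are real numbers $c_0'$ and $\kappa>0$ such that
$E_0(B)=N(X_0,H,B)-c_0B\log B-c_0'B$ satisfies
\[
 E_0(B)=\kappa B^{2/3}\sum_{d\le B^{1/3}}\frac{(\mu*\mu)(d)}{d^2}\,
 \Delta(B^{1/3}/d)+O(B^{2/3+\eps}).
\]
The infimum of all $\sigma$ with $E_0(B)\ll B^\sigma$ is exactly
$(2+\vartheta)/3$. In particular, it lies between $3/4$ and $321/416$.
\end{theorem}

In Section~\ref{sec:param}, we write $f=au^2+buw+cw^2$ with integral linear
forms $u,w$, and we sort the points by the discriminant $D=b^2-4ac$.
Section~\ref{sec:lattice} provides lattice point estimates. For
$|D|\ll B^{10/33}$, we count $(u,w)$ first (Section~\ref{sec:small}); the
faces $|x_i|=\text{const}$ of the height condition then produce the error terms
of the ideal counting functions of quadratic fields. For larger $|D|$, we count
$(a,b,c)$ first (Section~\ref{sec:large}). The term of order $B^{5/6}$ comes
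from the range where $u$ and $c$ are both bounded. We prove
Theorems~\ref{thm:main} and~\ref{thm:sharp} in Section~\ref{sec:formula}, and
Theorem~\ref{thm:thin} in Section~\ref{sec:thin}.

Both orders of summation have been used before. Schmidt \cite{Sch} counts one
quadratic field at a time. Le Rudulier \cite{LR} deduced Manin's conjecture for
the Hilbert scheme of two points in $\PP^2$ from his work, and Balestrieri,
Destagnol, Lyczak, Park and Rome \cite{BDLPR} extended the approach to other
symmetric squares. Eskin and Katznelson \cite{EK} found the leading term for
singular symmetric matrices by summing over row spaces. Kass and Thorne
\cite{KT} use the same fibration to obtain power savings for certain heights
that are not anticanonical. We know of no earlier power saving in
\eqref{eq:known}. For a secondary term in a related problem, the count of
primitive lattices of rank two in $\ZZ^4$, see Wurzinger \cite{Wur}.

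Implied constants may depend on $\beta$ and on a small $\eps>0$, whose value
may change from line to line. A quantity is \emph{negligible} if it is
$O(t^{-N})$ for every $N$, where $t$ is the main parameter. We write
$e(s)=\exp(2\pi is)$.

\section{Parameterization of rational points}\label{sec:param}

We fix one of the signs $\pm$. Let $M(t)$ be the number of integral forms $f$,
primitive or not, that represent a point of $X_\pm$ and satisfy $\|f\|\le t$.
Then
\begin{equation}\label{eq:moebius}
 N(X_\pm,H_\beta,B)=\frac12\sum_{d\ge1}\mu(d)M(B^{1/3}/d).
\end{equation}
Let $F$ be the indicator function of $1/2<\|f\|\le1$.

Consider a real binary quadratic form $q=(a,b,c)$ of discriminant $D(q)$ and a
real $2\times3$ matrix $g$ with rows $u,w$ and columns $p_0,p_1,p_2$. The form
$q\circ g=au^2+buw+cw^2$ has coefficients
\[
 x_i=q(p_i),\qquad x_{ij}=q(p_i+p_j)-q(p_i)-q(p_j).
\]
In this way, we view $x_\lambda$ and $F$ as functions of $(q,g)$. They are
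invariant under the action $\gamma(q,g)=(q\circ\gamma^{-1},\gamma g)$ of
$\mathrm{GL}_2(\RR)$.

An integral $g$ is \emph{primitive} if its columns generate $\ZZ^2$, or
equivalently if $u,w$ extend to a basis of $\ZZ^3$. Given an integral $f$ of
rank two, choose a basis $u,w$ of the integral linear forms vanishing on its
radical. Then $f=q\circ g$ with $q$ integral and $g$ primitive, and the pairs
$(q,g)$ with this property form one free orbit of $\mathrm{GL}_2(\ZZ)$. The
form $f$ gives a point of $X_\pm$ exactly if $\pm D(q)>0$ and $D(q)$ is not a
square.

We count orbits with a smooth version of Bhargava's averaging method
\cite{Bha}. For $z=x+iy$ in the upper half plane $\HH$, let
\[
 n_s=\begin{pmatrix}1&0\\s&1\end{pmatrix},\qquad
 \gamma_z=n_{x/y}\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
 \dd z=\frac{\dd x\dd y}{y^2}.
\]
The map $z\mapsto\gamma_z$ identifies $\HH$ with $\mathrm O(2)\backslash G^1$,
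where $G^1=\{\gamma:|\det\gamma|=1\}$. Let $\FF$ be the standard fundamental
domain of $\mathrm{SL}_2(\ZZ)$. Fix a smooth $\chi\ge0$ with compact support in
$\pm\RR_{>0}$ and $\int_0^\infty\chi(\pm R^{-2})\dd R/R=1$.

\begin{lemma}\label{lem:Omega}
There is a smooth $\mathrm O(2)$-invariant function $\Omega\ge0$ with compact
support in $\mathcal P=\{(q,g):\pm D(q)>0,\ q\circ g\ne0\}$ such that
\begin{equation}\label{eq:Omega}
 \int_\HH\Omega(\gamma_z(q,g))\dd z=\tfrac14\chi(D(q))
 \qquad\text{whenever }F(q\circ g)=1.
\end{equation}
\end{lemma}

\begin{proof}
Using $G^1$, we can move $q$ to a multiple of $(1,0,1)$ or of $(0,1,0)$. In the
first case, the stabilizer of $q$ is compact, and
$\|u^2+w^2\|\asymp|u|^2+|w|^2$. In the second case, a subgroup of finite index
in the stabilizer acts by $(u,w)\mapsto(su,w/s)$, and $\|uw\|\asymp|u||w|$.
Hence $G^1$ acts properly on $\mathcal P$, and some compact set meets every
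orbit with $D(q)\in\operatorname{supp}\chi$ and $1/4\le\|q\circ g\|\le2$.

Choose an $\mathrm O(2)$-invariant $\Omega_0\ge0$ in $C_c^\infty(\mathcal P)$
that is positive on this compact set. Then
$\Omega_1=\int_\HH\Omega_0\circ\gamma_z\dd z$ is smooth and $G^1$-invariant.
Take $\Omega=\chi(D(q))F_1(q\circ g)\Omega_0/(4\Omega_1)$, where $F_1\ge0$ is
smooth, equals $1$ on the support of $F$, and is supported in
$1/4\le\|f\|\le2$.
\end{proof}

Given $t$, $R>0$ and $z\in\FF$, we put
\begin{equation}\label{eq:ranges}
 V=\frac tR,\qquad U=\sqrt{V/y},\qquad W=\sqrt{Vy},\qquad
 A=Ry=\frac t{U^2},\qquad C=\frac Ry=\frac t{W^2}.
\end{equation}
Then $\gamma_z(q/R,g/\sqrt V)=n_{x/y}(a/A,b/R,c/C,u/U,w/W)$. Let
$\Phi=(\Omega\circ n_{x/y})F$. Its support, and the derivatives of its first
factor, are bounded uniformly in $z\in\FF$.

We write $I_a,I_u,\dots$ for integration over a variable, and
$\Sigma_a,\Sigma_u,\dots$ for the following normalized sums:
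\[
 \Sigma_ah=\frac1A\sum_{a\in\ZZ}h\Big(\frac aA\Big),\qquad
 \Sigma_uh=\frac1{U^3}\sum_{u\text{ primitive}}h\Big(\frac uU\Big),\qquad
 \Sigma_wh=\frac1{W^3}\sum_{w:\,g\text{ primitive}}h\Big(\frac wW\Big).
\]
The sums $\Sigma_b,\Sigma_c$ are defined like $\Sigma_a$, with $R,C$ in place
of $A$. Let $\Sigma_q=\Sigma_a\Sigma_b\Sigma_c$ and
$\Sigma_g=\Sigma_u\Sigma_w$. Let $S(R,z)$ be the part of $\Sigma_q\Sigma_g\Phi$
that comes from integral forms $q$ with nonsquare discriminant. The translates
of $\FF$ by $\mathrm{GL}_2(\ZZ)$ cover $\HH$ four times, and
$ARCU^3W^3=t^3$. Hence \eqref{eq:Omega} gives
\begin{equation}\label{eq:start}
 M(t)-M(t/2)=t^3\int_0^\infty\int_\FF S(R,z)\dd z\frac{\dd R}R .
\end{equation}
The integrand vanishes unless $R\gg1$ and $U\gg1$. From now on, $T$ is large,
and
\[
 T\le t\le2T,\qquad R_0=T^{5/11},\qquad y_0=T^{1/11},\qquad C_0=T^{3/11}.
\]

\section{Lattice points}\label{sec:lattice}

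A \emph{weight} is a smooth function $\omega\ge0$ whose support and derivatives
are bounded independently of all parameters. Let $h$ be a weight times the
indicator function of a set defined by boundedly many polynomial inequalities
of bounded degree. Then $h$ has variation $O(1)$ on every line. Hence replacing
a normalized sum with step $\rho$ in one variable by an integral costs
$O(\rho)$; this is the Lipschitz principle \cite{Dav}. For functions on
$\RR^3$, M\"obius inversion gives
\begin{equation}\label{eq:prim-u}
 \Sigma_uh-\frac{I_uh}{\zeta(3)}=\sum_{d\ge1}\frac{\mu(d)}{d^3}\mathcal E_h(U/d),
 \qquad \mathcal E_h(U)=\frac1{U^3}\sum_{u\ne0}h\Big(\frac uU\Big)-I_uh.
\end{equation}
For $h$ as above, $\mathcal E_h(U)\ll\min(1,1/U)$, so \eqref{eq:prim-u} is
$O(1/U)$.

\begin{lemma}\label{lem:w}
For $h$ as above and a primitive $u\in\ZZ^3$ with $|u|\ll W$, we have
$\Sigma_wh=\zeta(2)^{-1}I_wh+O(W^{-1+\eps})$.
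\end{lemma}

\begin{proof}
We have $W^3\Sigma_wh=\sum_d\mu(d)\sum_wh(w/W)$, where $w$ runs over
$(\ZZ u+d\ZZ^3)\setminus\ZZ u$. The lattice $\ZZ u+d\ZZ^3$ consists of $d$
cosets of $d\ZZ^3$. So for $d\le W$, the inner sum is
$d^{-2}W^3I_wh+O(W^2/d)$.

The projection of $\ZZ^3$ to $u^\perp$ has covolume $1/|u|$, and its nonzero
vectors have length at least $1/|u|$. Thus $O(|u|(r+r^2))$ of them have length
at most $r$, and each has $O(W/|u|)$ lifts of length $O(W)$. For $d>W$, the
inner sum is therefore $O(W^2/d)$, and it is empty unless $d\ll W^2$.
\end{proof}

After an integration, the order of the error doubles.

\begin{lemma}\label{lem:second}
Let $f(v,u)$ be a ternary quadratic form that depends polynomially on
$(v,u)\in\RR^m\times\RR^n$. Suppose that $f(r\cdot v,u)=rf(v,u)$ for $r>0$,
where $r\cdot v=(r^{e_1}v_1,\dots,r^{e_m}v_m)$ with all $e_i>0$. For a weight
$\omega$, let $h(u)=\int\omega(v,u)F(f(v,u))\dd v$. Let $L\subset\RR^n$ be a
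lattice with successive minima at most $\rho\ll1$, and let $P$ be the centered
parallelotope spanned by a reduced basis. Then
\[
 \sum_{u\in L}\Big|\det(L)h(u)-\int_{u+P}h\Big|\ll\rho^2.
\]
This is uniform for $f$ of bounded degree with bounded coefficients.
\end{lemma}

\begin{proof}
It suffices to treat the indicator function of $\|f\|\le1$ in place of $F$.
Write $v=r\cdot v'$ with $|v'|=1$, so that
$\dd v=r^{e_1+\dots+e_m-1}\dd r\dd\sigma(v')$ for a finite measure $\sigma$.
The function
$G(s;v',u)=\int_0^s\omega(r\cdot v',u)r^{e_1+\dots+e_m-1}\dd r$ is
nondecreasing in $s$, and is independent of $s$ for large $s$. Hence
\[
 h(u)=\int\min_\lambda G\big(\beta_\lambda/|x_\lambda(v',u)|;v',u\big)\dd\sigma(v'),
\]
and each of the six functions in the minimum has bounded second derivatives in
$u$. It follows that the distributional second derivative of $h$ along any line
is bounded above. As $h$ has bounded support, this derivative is a measure of
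total variation $O(1)$. On an interval of length at most $\rho$, the error of
the midpoint rule is at most $\rho^2$ times the variation of this measure on
the interval. Apply this in each of the $n$ basis directions in turn.
\end{proof}

For a lattice $L\subset\RR^2$, we denote the first minimum by $\rho_1(L)$ and
the second by $\rho(L)$. For a bounded function $h$ of $g=(p_0,p_1,p_2)$ with
bounded support, let $\Sigma_i=\det(L)\sum_{p_i\in L}$ and $I_i=\int\dd p_i$.
Let $\Sigma_Lh$ be the part of $\Sigma_0\Sigma_1\Sigma_2h$ where $g$ has rank
two. It is always $O(1)$, and it vanishes unless $\rho(L)\ll1$. In that case,
the number of $g$ of smaller rank is
$\ll1+\sum_{p\text{ primitive}}|p|^{-3}\ll\rho_1(L)^{-3}$, so
\begin{equation}\label{eq:rank}
 \Sigma_Lh=\Sigma_0\Sigma_1\Sigma_2h+O(\rho(L)^3).
\end{equation}

Let $\mu(L)$ be the M\"obius function of the subgroups $L\subset\ZZ^2$ of finite
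index $[L]$. It is multiplicative, with local factor $-1$ for the subgroups of
prime index $\ell$, factor $\ell$ for $\ell\ZZ^2$, and factor $0$ for the other
proper subgroups of $\ell$-power index. Thus
$\sum_{[L]=d}|\mu(L)|\ll d^{1+\eps}$ and
$\sum_L\mu(L)[L]^{-3}=1/(\zeta(2)\zeta(3))$. With $L_z=V^{-1/2}\gamma_zL$, we
have
\begin{equation}\label{eq:sublattices}
 V^{-3}\sum_{g\text{ primitive}}h(V^{-1/2}\gamma_zg)
 =\sum_L\frac{\mu(L)}{[L]^3}\Sigma_{L_z}h,
\end{equation}
where only $[L]\ll V$ contributes.

\begin{lemma}\label{lem:hecke}
For $z\in\FF$, we have $\sum_{[L]=d}|\mu(L)|\rho(L_z)^2\ll d^{2+\eps}y/V$.
\end{lemma}

\begin{proof}
If $\mu(L)\ne0$, then $L=mL'$ with $d'=[L']$ squarefree, $d=m^2d'$ and
$|\mu(L)|=m$. Let $p\in L'$ be nonzero with $|\gamma_zp|$ minimal. Then
$|\gamma_zp|\ll\sqrt{d'}$ and $V\rho(L_z)^2\ll m^2d'^2|\gamma_zp|^{-2}$. A
vector $p$ with $\gcd(p,d')=k$ lies in $O(k^{1+\eps})$ subgroups of index $d'$.
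The successive minima of $\gamma_z\ZZ^2$ have order $y^{-1/2}$ and $y^{1/2}$.
So our sum is
\[
 \ll V^{-1}m^3d'^2\sum_{k\mid d'}k^{-1+\eps}(y+\log2d').\qedhere
\]
\end{proof}

Fix a smooth $\eta\ge0$ with compact support in $\RR\setminus\{0\}$ that equals
$1$ near all $\pm\beta_i$ and $\pm\beta_i/2$. The next result says that only the
faces $|x_i|=\text{const}$ can cause an error larger than $\rho^2t^\eps$.

\begin{prop}\label{prop:faces}
Let $Q$ lie in a fixed compact set of nondegenerate binary forms, let $\omega$
be a weight, and let $h(g)=\omega(g)F(Q\circ g)$. If $\rho_1(L)\ge1/t$, then,
with $\{i,j,k\}=\{0,1,2\}$,
\[
 \Sigma_Lh=I_0I_1I_2h+\sum_{i=0}^2(\Sigma_i-I_i)I_jI_k\big(\eta(x_i)h\big)
 +O(\rho(L)^2t^\eps).
\]
\end{prop}

\begin{proof}
Write $\rho=\rho(L)$, $\rho_1=\rho_1(L)$ and $\delta=\rho t^\eps$. All terms are
$O(1+\rho)$, so we may assume that $\delta$ is smaller than any given constant.
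By \eqref{eq:rank}, we may replace $\Sigma_L$ by $\Sigma_0\Sigma_1\Sigma_2$. It
suffices to treat the indicator function of $\|f\|\le1$ in place of $F$. Write
\begin{equation}\label{eq:layers}
 1_{|x_\lambda|\le\beta_\lambda}=\phi_\lambda(x_\lambda)+\psi_\lambda(x_\lambda),
\end{equation}
where $\phi_\lambda$ is smooth and monotone in $|x_\lambda|$ with
$\phi_\lambda^{(n)}\ll_n\delta^{-n}$, and $\psi_\lambda$ is supported within
$\delta$ of $\pm\beta_\lambda$. We expand the product over $\lambda$ and prove
the formula for each term, which we again call $h$.

Nonzero vectors of the dual lattice $L^*$ have length at least $1/\rho$. So if
no factor $\psi_\lambda$ of $h$ involves $p_i$, Poisson summation shows that
$(\Sigma_i-I_i)h$ and $(\Sigma_i-I_i)(\eta(x_i)h)$ are negligible. This settles
the term without any $\psi_\lambda$. It also settles the terms whose only such
factor is $\psi_i$, since $\eta(x_i)=1$ on their support.

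Suppose that two factors $\psi_\lambda,\psi_{\lambda'}$ occur. The scaling
$p_i\mapsto s_ip_i$ multiplies $x_\lambda$ and $x_{\lambda'}$ by
multiplicatively independent monomials in the $s_i$. Averaging over
$s_i\in[1,2]$ shows that the $O(\rho)$-neighborhood of the support of $h$ has
volume $O(\delta^2)$. So all terms of the formula are $O(\delta^2)$.

By symmetry, it remains to treat $h=\psi_{01}(x_{01})h_1$, where $h_1$ is a
weight times the other five $\phi_\lambda$. Here $|p_0|\asymp|p_1|\asymp1$. As
$\Sigma_0\Sigma_1-I_0I_1=\Sigma_0(\Sigma_1-I_1)+I_1(\Sigma_0-I_0)$, it is
enough to prove
\begin{equation}\label{eq:offdiag}
 (\Sigma_0+I_0)\big|(\Sigma_1-I_1)h\big|\ll\rho^2t^\eps
\end{equation}
uniformly in $p_2$. Since $h_1\ge0$, we may replace $\psi_{01}$ by a majorant or
a minorant in which the jumps are smoothed on the scale $t^{-2}$, at a cost
$O(t^{-2})$.

Fix $p_0,p_2$. The level lines of $x_{01}$ in the $p_1$-plane have direction
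$\iota p_0$, where $\iota$ is a linear map depending on $Q$ that is bounded
together with its inverse. Take orthonormal coordinates $s,s'$ with the
$s'$-axis in this direction. Each $x_\lambda$ has degree at most $2$ along a
line. Hence
\[
 \int|\partial_{s'}h_1|\dd s'\ll1,\qquad
 \int(|\partial_sh_1|+|\partial_s\partial_{s'}h_1|)\dd s'\ll\delta^{-1}.
\]
The factor $\psi_{01}$ depends only on $s$, has variation $O(1)$, and has
support of measure $O(\delta)$. So $\partial_sh$ and
$\partial_s\partial_{s'}h$ have $L^1$-norm $O(1)$. The frequencies
$\xi\in L^*$ with $|\xi|>t^3$ or with $s'$-component at least $1/(2\rho)$
contribute negligibly. Therefore, up to the errors already described,
\begin{equation}\label{eq:fourier}
 (\Sigma_1-I_1)h\ll\sum_{\xi\in L^*,\ 0<|\xi|\le t^3}
 \frac1{|\xi|\,(1+|\langle\xi,\iota p_0\rangle|)}.
\end{equation}
The integral of the right-hand side over $|p_0|\asymp1$ is
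$\ll t^\eps\sum_\xi|\xi|^{-2}\ll\rho^2t^\eps$. For the sum over $p_0$, it
suffices to show, for $1\le Z\ll E\le t^3$, that
\begin{equation}\label{eq:incidence}
 \det(L)\cdot\#\{(p_0,\xi):|p_0|\asymp1,\ |\xi|\asymp E,\
 |\langle\xi,\iota p_0\rangle|\le Z\}\ll\rho^2EZt^\eps.
\end{equation}

Write $p_0$ and $\xi$ as multiples of primitive vectors with lengths of order
$P$ and $P^*$, where $\rho_1\ll P\ll1$ and $1/\rho\ll P^*\ll E$. There are
$O(\log^2t)$ dyadic choices of $P,P^*$, and $O(E/(PP^*))$ choices of the
multiples. Put
\[
 n=1+P^2/\det L\ll(P/\rho_1)^2,\qquad n^*=1+P^{*2}\det L\ll(\rho P^*)^2.
\]
A centered rectangle contains $O(1+\text{area}/\text{covolume})$ primitive
vectors of a lattice. Either of our primitive vectors determines the direction
of the other up to an angle $O(Z/E)$. So the number of primitive pairs is
$\ll\min(n,n^*)+nn^*Z/E$. Since $\det L\asymp\rho_1\rho$ and
$n\det(L)/P\ll1$, we get
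\[
 \det(L)\frac E{PP^*}\Big(\sqrt{nn^*}+\frac ZEnn^*\Big)
 \ll\rho^2E+\rho^2ZP^*.
\]
This proves \eqref{eq:incidence}, and with it \eqref{eq:offdiag}.
\end{proof}

\section{Small discriminants}\label{sec:small}

For a nonzero discriminant $D$, let $n_D(a)$ be the number of $b$ modulo $2a$
with $b^2\equiv D\pmod{4a}$, and let $r_D(n)=\sum_{ak^2=n}n_D(a)$. Write
$D=D_0\ell^2$, where $D_0$ is fundamental or $1$. By
\cite[Proposition~3]{Zag},
\begin{equation}\label{eq:zagier}
 \zeta_D(s):=\sum_{n\ge1}\frac{r_D(n)}{n^s}
 =\zeta(s)L(s,\chi_{D_0})\sum_{dm\mid\ell}\frac{\mu(d)\chi_{D_0}(d)\,m}{(dm^2)^s},
\end{equation}
where $\chi_{D_0}$ is the Kronecker symbol. Let
\[
 \Delta_D(Y)=\sum_{n\le Y}r_D(n)-\operatorname{Res}_{s=1}\zeta_D(s)Y^s/s.
\]
For $|D|\ll t$ and $0<Y\ll t$, we have
\begin{equation}\label{eq:landau}
 \Delta_D(Y)\ll(|D|Y)^{1/3}t^\eps.
\end{equation}
For $D=1$, this is Vorono\"i's bound. For fundamental $D$, it is the uniform
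version of Landau's estimate for the number of ideals of bounded norm in a
quadratic field; see \cite{FI} or \cite[Theorem~3]{LTT}, and note that the range
$Y\le|D|^{1/2}t^\eps$ is trivial. The general case follows from
\eqref{eq:zagier}.

For larger $D$, we need cancellation between the discriminants. The argument is
related to the evaluation of double sums of Jacobi symbols in \cite{CFS}.

\begin{lemma}\label{lem:circle}
For $1\ll R\le R_0$ and $0<Y\ll t$, we have
\[
 \mathcal D_R(Y):=\sum_{D\text{ nonsquare}}\frac{\chi(D/R^2)}{|D|}\Delta_D(Y)
 \ll t^{5/11+\eps}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:landau}, we may assume that $R\ge t^{2/11}$ and $Y\ge1$. Let
$\delta=t^{-\eps}$, and let $N$ be large in terms of $\eps$. Choose a smooth
$\varphi$ supported in $[-1,1]$ with integral $1$ whose moments of orders
$1,\dots,N$ vanish. For a function $G$, let
$G^\sharp(Y)=\int G(Y\exp(\delta s))\varphi(s)\dd s$.

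We write $\Delta_D^\sharp(Y)$ as a Mellin integral on the line $\Re s=\eps$.
There, \eqref{eq:zagier} and the convexity bound give
$\zeta_D(s)\ll|D|^{1/2+\eps}(1+|s|)$. Hence
$\Delta_D^\sharp(Y)\ll Rt^{O(\eps)}$, which is acceptable. It remains to sum
$\Delta_D-\Delta_D^\sharp$. By \eqref{eq:landau}, we may include the $O(R)$
square discriminants at a cost $O(t^{1/3+\eps})$. The residues contribute
$O(1)$ because of the vanishing moments. We are left with
\begin{equation}\label{eq:highpass}
 \sum_{a,k\ge1}\alpha(a)\psi(ak^2/Y),\qquad
 \alpha(a)=\sum_D\frac{\chi(D/R^2)}{|D|}n_D(a).
\end{equation}
Here $\psi$ has variation $O(1)$, is supported in $|\log s|\le\delta$, and
satisfies $\int\psi G\ll\delta^N\|G\|_{C^N[1/2,2]}$ for smooth $G$.

Let $\chi_1(s)=\chi(s)/|s|$. Writing $D=b^2-4ac$ and applying Poisson summation
in $c$ gives
\[
 \alpha(a)=\frac1{4a}\sum_{j\in\ZZ}\widehat\chi_1\Big(\frac{jR^2}{4a}\Big)
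 \sum_{b\bmod2a}e\Big(\frac{jb^2}{4a}\Big).
\]
For $j\ne0$, the Landsberg--Schaar relation says that the inner sum equals
\[
 \sqrt{2a/|j|}\;e(\sgn(j)/8)\sum_{r\bmod j}e(-ar^2/j).
\]
We split $\alpha=\alpha_0+\alpha_1$, where $\alpha_0$ consists of the term $j=0$
and the terms with $j\mid r^2$.

The congruence $r^2\equiv h\pmod j$ has $O(|j|^\eps\gcd(h,j)^{1/2})$ solutions.
So the reciprocal distances from $r^2/j$ to $\ZZ$, for $j\nmid r^2$, have sum
$O(|j|^{1+\eps})$. Fix $k$ and put $Y'=Y/k^2$. Summing the geometric series in
$a$ by parts bounds the contribution of $\alpha_1$ by
\[
 \ll Y'^{-1/2}\sum_{j\ge1}j^{1/2+\eps}(1+jR^2/Y')^{-2}\ll Y'R^{-3}t^\eps.
\]
The sum over $k$ is $\ll t^{1+\eps}R^{-3}\le t^{5/11+\eps}$.

There are $O(J\log2J)$ pairs $(j,r\bmod j)$ with $0<|j|\le J$ and $j\mid r^2$.
Hence $\alpha_0$ is a smooth function of the real variable $a>0$, with
$a^n\alpha_0^{(n)}(a)\ll_nt^\eps$ for $a\ll t$. Split its contribution to
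\eqref{eq:highpass} smoothly into the ranges $k\le2Y^{1/3}$ and
$k\ge Y^{1/3}$. In the first range, replace the sum over $a$ by an integral. In
the second, where $a\ll Y^{1/3}$, do so with the sum over $k$. The total error
is $O(Y^{1/3}t^\eps)$, and the integrals contribute $O(1)$ by the last property
of $\psi$.
\end{proof}

\begin{prop}\label{prop:small}
There is a number $\mathfrak a_T$, independent of $t\in[T,2T]$, such that
\[
 \int_0^{R_0}\int_\FF S(R,z)\dd z\frac{\dd R}R=\mathfrak a_T+O(T^{-6/11+\eps}).
\]
\end{prop}

\begin{proof}
A form with nonsquare discriminant has $c\ne0$. So only $y\ll R$ contributes,
and there are $O(R^3)$ forms $q$. For each of them, let
$Q=(q/R)\circ\gamma_z^{-1}$ and $h(g)=\Omega(Q,g)F(Q\circ g)$. We apply
\eqref{eq:sublattices}, with the sum taken over $[L]\le t^2$, and then
Proposition~\ref{prop:faces} to each $L_z$. This is allowed since
$\rho_1(L_z)\gg1/W\gg t^{-1/2}$.

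By Lemma~\ref{lem:hecke}, the error terms contribute $O(t^\eps y/V)$ to
$S(R,z)$, and hence $O(t^\eps R_0/t)$ to the integral. In the terms
$I_0I_1I_2h$, we complete the sum over $L$ at a cost $O(1/t)$. They are then
independent of $t$.

Of the three remaining terms, we treat $i=0$; the others are analogous. Checking
prime by prime gives, for $p\in\ZZ^2$,
\[
 \sum_{[L]=d,\ p\in L}\mu(L)=\sum_{d'm=d,\ m\mid p}\mu(d')\mu(m)m.
\]
Using this identity and its mean value over $p$, we find that the contribution
to $\int_\FF S(R,z)\dd z$ is
$\sum_{d'm\le t^2}\mu(d')\mu(m)d'^{-2}m^{-1}\mathcal C_m$. Here, with
$h_0=I_1I_2(\eta(x_0)h)$,
\[
 \mathcal C_m=\frac1{R^3}\int_\FF\sum_q\Big(\frac1V\sum_{p\in m\ZZ^2}
 h_0(V^{-1/2}\gamma_zp)-\frac1{m^2}\int h_0\Big)\dd z.
\]
It suffices to show that $\mathcal C_m\ll t^{-6/11+\eps}$.

The pairs $(Q,p_0)$ with $\pm D(Q)>0$ and $Q(p_0)=s\ne0$ form one orbit of
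$\mathrm{GL}_2(\RR)$. Hence $I_1I_2F=\varrho(s)/|D(Q)|$ for some function
$\varrho$. For the indicator function of $\|f\|\le1$, the corresponding volume
is finite and decreases when $p_0$ is dilated. So $\eta\varrho$ has bounded
variation.

The group $\mathrm{SL}_2(\ZZ)$ acts freely on the pairs $(q,p)$ with $q$
integral, $p\in m\ZZ^2$ and $q(p)\ne0$. The orbits are represented by
$p=(mk,0)$ with $k\ge1$ and $q=(a,b,c)$ with $a\ne0$ and $b$ taken modulo $2a$.
Unfolding with \eqref{eq:Omega}, we see that the first part of $\mathcal C_m$
equals
\[
 \frac1{2t}\sum_{D\text{ nonsquare}}\frac{\chi(D/R^2)}{|D|}
 \sum_{n\ne0}r_D(|n|)\,(\eta\varrho)(m^2n/t).
\]
By partial summation, this is a number independent of $t$ plus
$O(t^{-1}\sup_{Y\ll t}|\mathcal D_R(Y)|)$. The second part of $\mathcal C_m$ is
also independent of $t$. These two numbers cancel: for fixed $R$ and $m$, both
$\mathcal C_m$ (by convergence of Riemann sums) and the $O$-term tend to $0$ as
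$t\to\infty$. Lemma~\ref{lem:circle} completes the proof.
\end{proof}

\section{Large discriminants}\label{sec:large}

\begin{lemma}\label{lem:poisson}
Let $U\gg1$.
\begin{enumerate}[(i)]
\item If $R\ge R_0$, $z\in\FF$ and $y\le y_0$, then
$\Sigma_g|(\Sigma_q-I_q)\Phi|\ll yT^{-6/11+\eps}$.
\item For any $C\ge1$, and uniformly in $w$,
\[
 \Sigma_u|(\Sigma_c-I_c)I_aI_b\Phi|\ll C^{-1+\eps}(U^{-1}+C^{-1/2}).
\]
The same holds for $I_u$ in place of $\Sigma_u$, without the term $U^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $K=T^{6/11}$ and $\tau=T^\eps$. Smoothing each coordinate on the
scale $1/K$ gives functions $F^-\le F\le F^+$ on the space of forms with
\[
 \widehat{F^\pm}(\theta)\ll_N\prod_\lambda
 (1+|\theta_\lambda|)^{-1}(1+|\theta_\lambda|/K)^{-N}.
\]
They agree unless $\|f\|$ is within $O(1/K)$ of $1$ or $1/2$. By homogeneity in
$q$, replacing $F$ by $F^\pm$ changes $I_q\Phi$ by $O(1/K)$, so it is enough to
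treat $F^\pm$.

Let $\nu$ be the measure $\prod_\lambda(1+|\theta_\lambda|)^{-1}\dd\theta$ on
$|\theta|\le K\tau$. Its total mass is $O(\tau)$. We insert the Fourier integral
for $F^\pm$ and apply Poisson summation in $q$. Up to $O(1/K)$, this bounds
$(\Sigma_q-I_q)\Phi$ by a constant times the $\nu$-measure of the set of
$\theta$ such that
\begin{equation}\label{eq:resonance}
 |\langle\theta,u^2\rangle-A\xi_1|\le\tau,\qquad
 |\langle\theta,uw\rangle-R\xi_2|\le\tau,\qquad
 |\langle\theta,w^2\rangle-C\xi_3|\le\tau
\end{equation}
for some nonzero $\xi\in\ZZ^3$. Here $u,w$ are the rescaled variables, which are
$O(1)$. We use two observations.
\begin{enumerate}[(a)]
\item For $s\in[1,2]$, we have $\nu(Y)\ll\nu(s^{-1}Y)$ for every set $Y$. If
$\ell$ is a linear form and $Z\ge2\tau$, then for every $\theta$, the set of
$s\in[1,2]$ for which $\ell(s\theta)$ is within $\tau$ of a nonzero multiple of
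$Z$ has measure $O(\tau/Z)$.
\item The $u$ for which $\langle\theta,u^2\rangle$ lies in a given interval of
length $2\tau$ have $\Sigma_u$-mass $O(U^{-1}+(\tau/|\theta|)^{1/2})$, and
similarly for $w$. Indeed, in some direction with coordinates in $\{0,1\}$,
this quadratic form has second derivative $\gg|\theta|$ in absolute value.
\end{enumerate}

If $\xi_3\ne0$, then $|\theta|\gg C$. For fixed $w$, we apply (a) to the third
condition in \eqref{eq:resonance}, and (b) to each of the $O(1+|\theta|/A)$
possible values of $\xi_1$. The contribution is
\begin{align*}
 &\ll\frac{\tau^{O(1)}}C\Big(\frac1U+\frac K{AU}+\frac1{C^{1/2}}+\frac{K^{1/2}}A\Big)\\
 &=\tau^{O(1)}y\Big(\frac Wt+\frac{KU}{Rt}+\frac1{RC^{1/2}}+\frac{K^{1/2}}{RA}\Big).
\end{align*}
This is acceptable because $W\ll T^{7/22}$, $U\ll T^{3/11}$, $C\ge T^{4/11}$ and
$A\gg R\ge T^{5/11}$.

If $\xi_3=0$, then $|\theta|\gg R$ and $|\langle\theta,w^2\rangle|\le\tau$. These
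two conditions survive the scaling in (a), which saves a factor $\tau/R$ from
the first or the second condition in \eqref{eq:resonance}. We then apply (b) to
$w$. The contribution is
$\tau^{O(1)}R^{-1}(W^{-1}+R^{-1/2})=\tau^{O(1)}(U/t+R^{-3/2})$, which is also
acceptable.

For (ii), we may assume that $C$ is large. We repeat the argument with $K=C^2$
and $\tau=C^\eps$. Now only $\xi=(0,0,\xi_3)$ occurs, and the first case gives
the claim.
\end{proof}

Let $\Sigma_c'$ be $\Sigma_c$ without the term $c=0$. Its mass on a bounded set
is $O(1)$ for all $C>0$. For arbitrary $U,C>0$, we define
\begin{equation}\label{eq:Xi}
 h(c,u)=I_aI_bI_w(\Omega F),\qquad \Xi(U,C)=(\Sigma_c'-I_c)\Sigma_uh.
\end{equation}
Since $n_s$ fixes $c$ and $u$ and preserves $\dd a\dd b\dd w$, we also have
$h=I_aI_bI_w\Phi$.

\begin{prop}\label{prop:large}
There is a number $\mathfrak a_T'$, independent of $t\in[T,2T]$, such that
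\begin{align*}
 \int_{R_0}^\infty\int_\FF S(R,z)\dd z\frac{\dd R}R
 &=\mathfrak a_T'+\int_{R_0}^\infty\int_\FF I_q\Sigma_g\Phi\dd z\frac{\dd R}R\\
 &\quad+\frac1{\zeta(2)}\int_{R_0}^\infty\int_{y_0}^\infty\Xi(U,C)
 \frac{\dd y}{y^2}\frac{\dd R}R+O(T^{-6/11+\eps}).
\end{align*}
\end{prop}

\begin{proof}
Every expression containing $\Sigma_u$ vanishes unless $U\gg1$, that is,
$Ry\ll t$. In this range, we may discard errors $O(yT^{-6/11+\eps})$ in
$S(R,z)$. Among the relevant forms $q$ with square discriminant, $O(AR)$ have
$c=0$. By the divisor bound, $O(R^{2+\eps})$ have $c\ne0$.

Let $y\le y_0$. By Lemma~\ref{lem:poisson}(i), we may replace
$\Sigma_q\Sigma_g\Phi$ by $I_q\Sigma_g\Phi$. We must subtract the forms with
square discriminant. For these, Lemma~\ref{lem:w} and \eqref{eq:prim-u} allow us
to replace $\Sigma_g$ by $I_g/(\zeta(2)\zeta(3))$, with an error
\[
 O\big((RT)^\eps y/(RU)\big)=O\big((RT)^\eps y^{3/2}(Rt)^{-1/2}\big).
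\]
This bound also holds, trivially, for small $U$. Its integral is
$O(T^{-15/22+\eps})$. The resulting main term is independent of $t$, and its
integral is $-\mathfrak a_T'$.

Let $y>y_0$, so that $1/R\le yT^{-6/11}$. We may then include the square
discriminants with $c\ne0$, and replace $\Sigma_a\Sigma_b$ by $I_aI_b$. This
turns $S(R,z)$ into
\[
 I_q\Sigma_g\Phi+(\Sigma_c'-I_c)I_aI_b\Sigma_u\Sigma_w\Phi.
\]
It remains to replace $\Sigma_w$ by $I_w/\zeta(2)$ in the second term. If
$C\le C_0$, then $W\ge T^{4/11}$. The error from Lemma~\ref{lem:w} is then
acceptable, since $1/W=yV/W^3\ll yT^{-6/11}$.

If $C>C_0$, we write $\Sigma_c'-I_c$ as $\Sigma_c-I_c$ minus the term $c=0$. For
the latter, Lemma~\ref{lem:w} gives the acceptable error
$O(T^\eps/(CW))=O(T^\eps yU/t)$. By Lemma~\ref{lem:poisson}(ii), the former is
\[
 \ll T^\eps y\big(W/t+R^{-1}C^{-1/2}\big)\ll yT^{-6/11+\eps},
\]
both with $\Sigma_w$ and with $I_w$.
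\end{proof}

\section{The asymptotic formula}\label{sec:formula}

We evaluate the two integrals in Proposition~\ref{prop:large}.

\begin{lemma}\label{lem:log}
There are constants $\mathfrak b>0$ and $\mathfrak b'$ such that
\[
 \int_{R_0}^\infty\int_\FF I_q\Sigma_g\Phi\dd z\frac{\dd R}R
 =\mathfrak b\log(t/R_0)+\mathfrak b'+O(T^{-6/11+\eps}).
\]
\end{lemma}

\begin{proof}
The integrand is the left-hand side of \eqref{eq:sublattices} for the function
$h_1=I_q(\Omega F)$. So the inner integral is a function $\mathfrak b(V)$ of $V$
alone. It vanishes for small $V$, and only $y\ll V$ contributes to it. By
Lemma~\ref{lem:second} with $v=q$ and by \eqref{eq:rank}, we have
$\Sigma_Lh_1=\int h_1+O(\rho(L)^2)$ for every lattice $L$. For $V\ge1$,
Lemma~\ref{lem:hecke} now shows that the integrand is
$\int h_1/(\zeta(2)\zeta(3))+O(yV^{-1+\eps})$. Hence
$\mathfrak b(V)=\mathfrak b+O(V^{-1+\eps})$ with $\mathfrak b>0$. Integrate
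this against $\dd V/V$ over $V\le t/R_0$.
\end{proof}

With $h$ as in \eqref{eq:Xi}, let
\[
 k(u)=\int_\RR h(c,u)|c|^{-1/2}\dd c,\qquad
 \mathcal J(u)=\int_0^\infty k(u/U)U^{-3}\dd U .
\]
Lemma~\ref{lem:second} applies to $h(c,\cdot)$ uniformly in $c$, with
$v=(a,b,w)$ and $r\cdot v=(ra,r^{1/2}b,r^{1/2}w)$. So its conclusion also holds
for $k$.

\begin{lemma}\label{lem:J}
We have $\mathcal J=(1-2^{-5/2})J_\pm$. The limit \eqref{eq:Sg} exists, and
\begin{equation}\label{eq:Sg-integral}
 \int_0^\infty\mathcal E_k(U)\dd U=(1-2^{-5/2})\Sg_\pm .
\end{equation}
\end{lemma}

\begin{proof}
By definition, $\mathcal J(u)$ is the integral of
$(\Omega F)(a,b,c,u/U,w)|c|^{-1/2}U^{-3}$ over $a,b,c,w,U$. Substitute
\[
 a_1=\frac{a-b^2/(4c)}{U^2},\qquad w_1=|c|^{1/2}\Big(w+\frac{bu}{2cU}\Big),
 \qquad\varsigma=\sgn c.
\]
The form becomes $a_1u^2+\varsigma w_1^2$, and the measure becomes
$U^{-1}c^{-2}\dd U\dd b\dd c\dd a_1\dd w_1$. The argument of $\Omega$ is
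$\gamma_z(q_1/r,\sqrt r\,g_1)$, where $q_1=(a_1,0,\varsigma)$, $g_1=(u,w_1)$ and
\[
 r=\frac1{U|c|^{1/2}},\qquad y=\frac{|c|^{1/2}}U,\qquad
 x=-\frac{\varsigma b}{2U|c|^{1/2}}.
\]
We have $U^{-1}c^{-2}\dd U\dd b\dd c=2\dd z\dd r/r$. By \eqref{eq:Omega}, the
integral of $\Omega$ over these variables is $1/2$ if $\mp a_1\varsigma>0$ and
$F=1$, and it is $0$ if $\mp a_1\varsigma<0$. Summing over $\varsigma$ gives
\[
 \mathcal J(u)=\int_0^\infty\int_{\RR^3}F(w^2\mp au^2)\dd w\dd a.
\]
The volume of $\{(a,w):s/2<\|w^2\mp au^2\|\le s\}$ is proportional to
$s^{5/2}$. This proves the first claim, and shows that $J_\pm$ is finite.

With $P=[-\frac12,\frac12]^3$, we have
\[
 \mathcal E_k(U)=\sum_{u\in\ZZ^3}U^{-3}
 \Big(1_{u\ne0}\,k(u/U)-\int_{u+P}k(u'/U)\dd u'\Big).
\]
By Lemma~\ref{lem:second}, the absolute values of the terms have sum
$O(\min(1,U^{-2}))$. Integrating termwise gives the absolutely convergent series
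$\sum_u(1_{u\ne0}\mathcal J(u)-\int_{u+P}\mathcal J)$, as required.
\end{proof}

\begin{lemma}\label{lem:corner}
There is a number $\mathfrak a_T''$, independent of $t\in[T,2T]$, such that
\[
 \int_{R_0}^\infty\int_{y_0}^\infty\Xi(U,C)\frac{\dd y}{y^2}\frac{\dd R}R
 =\mathfrak a_T''+(1-2^{-5/2})\frac{\zeta(1/2)}{\zeta(2)}\Sg_\pm t^{-1/2}
 +O(T^{-6/11+\eps}).
\]
\end{lemma}

\begin{proof}
Let $\Xi_\infty(C)=\zeta(3)^{-1}(\Sigma_c'-I_c)I_uh$, which is
$O(\min(1,1/C))$. Since $C=R/y$, its integral converges and is independent of
$t$; this is $\mathfrak a_T''$. Let $\Xi^*=\Xi-\Xi_\infty$. By
\eqref{eq:prim-u} and Lemma~\ref{lem:second}, and by
Lemma~\ref{lem:poisson}(ii),
\begin{align}
 \Xi^*(U,C)&\ll\min(1,U^{-2+\eps}),\label{eq:b1}\\
 \Xi^*(U,C)&\ll C^{-1+\eps}\big(\min(1,U^{-1})+C^{-1/2}\big)\qquad(C\ge1).
 \label{eq:b2}
\end{align}
Splitting at $U=C^{3/4}$, we obtain
$\int_0^\infty|\Xi^*|\dd U\ll\min(1,C^{-3/4+\eps})$.

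By \eqref{eq:ranges}, we have
$y^{-2}\dd y\dd R/R=t^{-1/2}C^{-1/2}\dd U\dd C$. We extend the integral of
$\Xi^*C^{-1/2}$ to all $U,C>0$, where it converges absolutely. Every added point
has $C>C_0$ or $R<R_0$. The range $C>C_0$ contributes $O(C_0^{-1/4+\eps})$. If
$R<R_0$, then $U\ge T^{1/22}C^{1/2}$. So by \eqref{eq:b1}, the remaining added
points contribute
\[
 \ll\int_0^{C_0}(T^{1/22}C^{1/2})^{-1+\eps}C^{-1/2}\dd C\ll T^{-1/22+\eps}.
\]
Both errors are acceptable after multiplication by $t^{-1/2}$.

For a compactly supported function $G(c)$ of bounded variation, M\"untz's
formula reads
\[
 \int_0^\infty\big((\Sigma_c'-I_c)G\big)\,C^{-1/2}\dd C
 =\zeta(1/2)\int_\RR G(c)|c|^{-1/2}\dd c.
\]
It follows by superposition from
$\int_0^\infty(\lfloor C\rfloor-C)C^{-3/2}\dd C=2\zeta(1/2)$. Together with
\eqref{eq:prim-u}, it gives
\begin{align*}
 \iint\Xi^*C^{-1/2}\dd C\dd U
 &=\zeta(1/2)\int_0^\infty\sum_{d\ge1}\frac{\mu(d)}{d^3}\mathcal E_k(U/d)\dd U\\
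 &=\frac{\zeta(1/2)}{\zeta(2)}\int_0^\infty\mathcal E_k(U)\dd U.
\end{align*}
Now apply \eqref{eq:Sg-integral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathfrak c=\zeta(1/2)\zeta(2)^{-2}\Sg_\pm$. We combine \eqref{eq:start}
with Propositions~\ref{prop:small} and~\ref{prop:large} and
Lemmas~\ref{lem:log} and~\ref{lem:corner}. This gives numbers $\mathfrak d_T$
such that, for $T\le t\le2T$,
\[
 M(t)-M(t/2)=t^3(\mathfrak b\log t+\mathfrak d_T)
 +(1-2^{-5/2})\mathfrak c\,t^{5/2}+O(T^{27/11+\eps}).
\]
Comparing the formulas for $T$ and $2T$ at $t=2T$ shows that
$\mathfrak d_{2T}-\mathfrak d_T\ll T^{-6/11+\eps}$. So $\mathfrak d_T$ converges
along the powers of $2$, and we may replace it by its limit. Summing over
$t,t/2,t/4,\dots$ gives a constant $\mathfrak d$ with
\[
 M(t)=t^3(\tfrac87\mathfrak b\log t+\mathfrak d)+\mathfrak c\,t^{5/2}
 +O(t^{27/11+\eps}).
\]
This is trivial for bounded $t$, so it holds for all $t>0$. The theorem now
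follows from \eqref{eq:moebius}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Since $\zeta(1/2)<0$, the signs of $c_\pm''$ and $\Sg_\pm$ are opposite.

(i) The largest entry of a positive semidefinite matrix lies on the diagonal.
Hence, for $|s|,|s'|\le1$,
\[
 J_-(1,s,s')=8\int_0^1\sqrt{(1-a)(1-as^2)(1-as'^2)}\dd a.
\]
Let $\bar J$ be the mean of this function over $[-1,1]^2$; then
$\bar J\ge J_-(1,1,1)>0$. The function is concave in each variable, so the
trapezoidal rule underestimates its integral. We apply this rule on the six
faces of the cube $|u|_\infty=n$. Every lattice point receives total weight $1$,
except for the eight vertices, which receive $3/4$. Thus
\[
 \sum_{|u|_\infty=n}J_-(u)\le24\bar J+2J_-(1,1,1)n^{-2}.
\]
The integral of $J_-$ over $|u|_\infty\le r$ is $24\bar Jr$. Hence
$\Sg_-\le(-12+2\zeta(2))\bar J<0$.

(ii) Let $k$ and $\mathcal J$ be the functions attached to the height $H$.
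Passing to the weights $\beta$ replaces $J_\pm(u)$ by
$mJ_\pm(u_0/m,u_1,u_2)$. So the proof of \eqref{eq:Sg-integral} shows that the
constant $\Sg_\pm$ for $\beta$ is a positive multiple of
\[
 \int_0^\infty\Big(U^{-3}\sum_{u\ne0}
 k\Big(\frac{u_0}{mU},\frac{u_1}U,\frac{u_2}U\Big)-m\int k\Big)\dd U.
\]
The range $U\ge1$ contributes $O(m)$ by Lemma~\ref{lem:second}. For $U<1$, we
use $k\ge0$ and keep only $u=(1,0,0)$. This gives the lower bound
$m^2(\mathcal J(1,0,0)+o(1))-O(m)$, which is positive for large $m$.
\end{proof}

\section{The thin set}\label{sec:thin}

In this section, all weights $\beta_\lambda$ are $1$. Let $M_0(t)$ be the number
of pairs of nonzero $u,w\in\ZZ^3$ with $\|uw\|\le t$. Let $\mathfrak v>0$ be the
volume of the set of $(u_1,u_2,w_1,w_2)$ such that $\|uw\|\le1$ for
$u_0=w_0=1$.

\begin{prop}\label{prop:thin}
There are constants $\mathfrak e,\mathfrak e'$ such that, for $t\ge1$,
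\[
 M_0(t)=t^3(\mathfrak e\log t+\mathfrak e')+12\mathfrak v\,t^2\Delta(t)
 +O(t^{2+\eps}).
\]
\end{prop}

\begin{proof}
Choose a weight $\omega(u,w)=\omega_1(|u||w|)\omega_2(|u|/|w|)$, symmetric in
$u$ and $w$ and with compact support in $(\RR^3\setminus\{0\})^2$, such that
$\int_0^\infty\omega(su,w/s)\dd s/s=1$ for $1/2\le\|uw\|\le1$. Let $W=t/U$, and
let $\Sigma_u,\Sigma_w$ now run over all integral vectors. By symmetry,
\[
 M_0(t)-M_0(t/2)=2t^3\int_0^{\sqrt t}\Sigma_u\Sigma_w(\omega F)\frac{\dd U}U,
\]
where only $U\gg1$ contributes. By Lemma~\ref{lem:second},
$\Sigma_uI_w(\omega F)$ is a constant plus $O(U^{-2})$. It therefore contributes
$t^3$ times a linear function of $\log t$, up to $O(t^2)$.

It remains to study $\Sigma_u(\Sigma_w-I_w)(\omega1_{\|uw\|\le r})$ for
$r\in\{1,1/2\}$, up to $O(t^{-1+\eps})$. Write $u_i=n_i/U$. The vectors with
$n_0n_1n_2=0$ contribute $O(1/(UW))=O(1/t)$, and we discard them. We decompose
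as in \eqref{eq:layers}, with $\delta=t^\eps/W$. The term without any
$\psi_\lambda$ is negligible.

The $x_\lambda$ are linear in $w$, with gradients such as $(u_0,0,0)$ and
$(u_1,u_0,0)$. On the support of $\psi_\lambda$, the gradient of $x_\lambda$ has
length $\gg1$. By inspection, the cross product of two such gradients has length
$\gg\min_i|u_i|$. So the terms with two factors $\psi_\lambda$ contribute
$\ll\delta^2\log(2+U)\ll t^{-1+\eps}$.

If $\psi_{01}$ is the only such factor, we replace the sum over $w_2$ by an
integral and argue as for \eqref{eq:fourier} in the $(w_0,w_1)$-plane. As
$W\ge U$, this gives the bound
\[
 \frac1{U^2}\sum_{0<|n_0|,|n_1|\ll U}\ \sum_{\xi\in\ZZ^2,\ 0<|\xi|\le t^3}
 \frac1{W|\xi|\,(1+|\xi_0n_0-\xi_1n_1|)}.
\]
For $|\xi|\asymp E$, the divisor bound shows that $\xi_0n_0-\xi_1n_1$ takes each
value $O(EUt^\eps)$ times. So this is $O(t^{-1+\eps})$.

Finally, let $\psi_0$ be the only such factor. Then $|u_0|\asymp1$, and we may
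replace the sums over $w_1,w_2$ by integrals. The sum and the integral of
$|\psi_0(u_0w_0)|$ over $w_0$ are $O(\delta)$. So at a cost $O(\delta/U)$, we may
also replace the sums over $u_1,u_2$ by integrals. On the support of $\psi_0$,
the resulting fourfold integral is $G(|u_0|)+O(\delta)$, where
\[
 G(s)=\int(\omega1_{\|uw\|\le r})\big((s,u_1,u_2),(r/s,w_1,w_2)\big)
 \dd u_1\dd u_2\dd w_1\dd w_2.
\]
Indeed, scaling $(u_1,w_1)$ and $(u_2,w_2)$ shows that the other five boundary
layers have volume $O(\delta)$. The function $G$ has compact support in
$\RR_{>0}$, and it satisfies $G(s)=G(r/s)$ and
$\int G(s)\dd s/s=r^2\mathfrak v$.

Let $b_1(s)=s-\lfloor s\rfloor-1/2$. Up to a negligible error, the sum of
$\psi_0(u_0w_0)$ over $w_0$ exceeds its integral by $-2b_1(rt/|n_0|)/W$. Hence
the terms with $\psi_0$, $\psi_1$ or $\psi_2$ together contribute
\begin{equation}\label{eq:sawtooth}
 -24t^2\int_0^\infty G(s)\sum_{1\le n\le s\sqrt t}b_1(rt/n)\frac{\dd s}s
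\end{equation}
to $M_0(t)-M_0(t/2)$, with a plus sign for $r=1$ and a minus sign for $r=1/2$.
For $s\asymp1$, Dirichlet's hyperbola method gives
\[
 \Delta(rt)=-\sum_{n\le s\sqrt t}b_1(rt/n)
 -\sum_{n\le(r/s)\sqrt t}b_1(rt/n)+O(1).
\]
By the symmetry of $G$, \eqref{eq:sawtooth} equals
$12\mathfrak v(rt)^2\Delta(rt)+O(t^2)$. These terms telescope when we sum over
$t,t/2,t/4,\dots$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $t=B^{1/3}$. By Gauss's lemma, a point of $X_0$ of rank two comes from
exactly eight pairs of primitive vectors $(u,w)$. There are $O(t^{3/2})$ points
of rank one and height at most $B$. Hence
\[
 N(X_0,H,B)=\frac18\sum_{d\le t}(\mu*\mu)(d)M_0(t/d)+O(t^{3/2}),
\]
and Proposition~\ref{prop:thin} gives the formula for $E_0$ with
$\kappa=3\mathfrak v/2$. Inverting it gives, with the divisor function $\tau$,
\[
 \kappa t^2\Delta(t)=\sum_{d\le t}\tau(d)E_0(t^3/d^3)+O(t^{2+\eps}).
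\]
So for $\sigma>0$, the bounds $\Delta(t)\ll t^\sigma$ and
$E_0(B)\ll B^{(2+\sigma)/3}$ are equivalent.
\end{proof}

\end{document}
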